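\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pa}{\partial}
\newcommand{\n}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\tF}{\tilde{\mathbf{F}}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\| #1\|}
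\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Long-range inverse scattering for NLD]{Long-range inverse scattering for the one-dimensional nonlinear Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac equation
\[
i(u_t+u_x)+v=\n_1(u,v),\qquad i(v_t-v_x)+u=\n_2(u,v)
\]
with an unknown smooth nonlinearity of \emph{cubic} order. Our only structural assumption is that the cubic part conserves the charge on average. The class contains the Thirring and Gross--Neveu models with arbitrary higher-order perturbations, and also the cubic Klein--Gordon and sine-Gordon equations. We construct the modified scattering operator and prove that its restriction to an arbitrarily small ball determines the nonlinearity near the origin, exactly up to the substitutions $(u,v)\mapsto(\phi(u),\psi(v))$. The nonlinearity need not be analytic, and the logarithmic correction is not assumed to be known. For Lorentz covariant nonlinearities and for the Klein--Gordon equation no ambiguity remains. To pass from the Taylor series to the function, we derive a doubling inequality from the finite speed of propagation.
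\end{abstract}

\section{Introduction}
Write $\Pa_\pm=\Pa_t\pm\Pa_x$. The subject of this paper is the nonlinear Dirac equation
\begin{equation}\label{NLD}
i\Pa_+u+v=\n_1(u,v),\qquad i\Pa_-v+u=\n_2(u,v)
\end{equation}
for $u,v:\R\times\R\to\C$, with an unknown nonlinearity $\n=(\n_1,\n_2)$. The basic examples are cubic: the Thirring model $\n=(|v|^2u,|u|^2v)$ and the Gross--Neveu model $\n=(\bar uv+u\bar v)(v,u)$. On the line such terms are of long range, and the ordinary scattering operator is not available.

Put $p=u$, $q=iv$, and identify $\C$ with $\R^2$. Then \eqref{NLD} is the case $d=2$, $\F=(-i\n_1,\n_2)$ of the system
\begin{equation}\label{sys}
\Pa_+p=V_1(p,q):=q+F_1(p,q),\qquad \Pa_-q=V_2(p,q):=-p+F_2(p,q)
\end{equation}
for $\uu=(p,q):\R\times\R\to\R^d\times\R^d$. We allow any $d\ge1$. The Klein--Gordon equation
\begin{equation}\label{KG}
w_{tt}-w_{xx}+w=g(w)
\end{equation}
is included, with $p=w$, $q=\Pa_+w$ and $\F=(0,g(p))$.

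Let $\F^{[n]}$ be the homogeneous part of degree $n$ of the Taylor series of $\F$ at $0$. For $y\in\R$ and $\zeta\in\C^d$ set
\[
\e(y)\zeta=(e^{y/2}\zeta,\,-ie^{-y/2}\zeta)\in\C^{2d},\qquad \z_\theta=\re\big(e^{-i\theta}\e(y)\zeta\big).
\]
With $\theta=t\cosh y-x\sinh y$, the function $\z_\theta$ is a free plane wave. Our hypotheses are the following.
\begin{enumerate}[(H1)]
\item $\F\in C^\infty(\R^{2d};\R^{2d})$ and $\F(\z)=O(|\z|^3)$ as $\z\to0$.
\item $\int_0^{2\pi}\z_\theta\cdot\F^{[3]}(\z_\theta)\,d\theta=0$ for all $y$ and $\zeta$.
\end{enumerate}
For \eqref{NLD}, (H2) holds whenever the cubic part conserves the charge, that is, $\operatorname{Im}(\bar u\n_1^{[3]}+\bar v\n_2^{[3]})=0$. For \eqref{KG} it holds whenever $g^{[3]}$ is a gradient, and so always when $d=1$. Nothing is assumed about the terms of higher order.

\subsection{Direct scattering}
We write \eqref{sys} as $\Pa_t\uu=\A\uu+\F(\uu)$, where $\A=\left(\begin{smallmatrix}-\Pa_x&1\\-1&\Pa_x\end{smallmatrix}\right)$. The free solutions are
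\[
(U(t)b)(x)=\frac1{\sqrt{2\pi}}\re\int_\R e^{-i(t\cosh y-x\sinh y)}\e(y)b(y)\,dy .
\]
By Plancherel's theorem, $U(t)=e^{t\A}U(0)$ is a real-linear isometry of $L^2(\R;\C^d)$ onto $L^2(\R;\R^{2d})$. For $0\le m\le10$, let $Y^m$ be the space with norm
\[
\nr{b}_{(m)}=\nr{b}_{H^{m/10}}+\nr{(\cosh y)^mb}_2 .
\]
We have not tried to optimize these exponents. The closed ball of radius $\rho$ in $Y^m$ is $B_\rho Y^m$.

The long-range part of the equation is the resonant field
\[
\RR(y,\zeta)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}\,\e(y)^*\F^{[3]}(\z_\theta)\,d\theta .
\]
Hypothesis (H2) says that $\re(\bar\zeta\cdot\RR)=0$, so the flow of $\dot\zeta=\RR(y,\zeta)$ is global and preserves $|\zeta|$. Let $E(t)$ be this flow at time $\ell(t)=\operatorname{arsinh}t$, acting on functions $b(y)$ pointwise in $y$. For \eqref{KG} with $g=\kappa w^3$ we have $\RR=\frac38i\kappa e^y|\zeta|^2\zeta$, and $E(t)$ is the familiar logarithmic phase. Put $\bra t=(1+t^2)^{1/2}$.

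\begin{theorem}\label{thm:S}
Assume (H1) and (H2). There are $\gamma\in(0,1/4)$ and $\varepsilon_0,\rho_0>0$ with the following property. For each $b_-\in B_{\rho_0}Y^9$ there are exactly one solution $\uu\in C(\R;H^1)$ of \eqref{sys} with $\nr{\uu(t)}_\infty\le\varepsilon_0\bra t^{-1/2}$, and exactly one $b_+\in Y^8$, such that
\begin{equation}\label{asym}
\nr{\uu(t)-U(t)E(t)b_\pm}_2=O(|t|^{-\gamma})\quad\text{as }t\to\pm\infty .
\end{equation}
This defines the modified scattering operator $S:B_{\rho_0}Y^9\ni b_-\mapsto b_+\in Y^8$.
\end{theorem}

If $\F^{[3]}=0$, then $E(t)$ is the identity and $S$ is the ordinary scattering operator, conjugated by $U(0)$. The long-range asymptotics of the Cauchy problem are known for the Thirring model \cite{CL} and for Klein--Gordon equations and systems \cite{D,HN08,LS,Su}. Modified wave and scattering operators for the cubic Schr\"odinger equation were constructed in \cite{O,C1,HN06}, and a resonant flow serves as asymptotic dynamics in \cite{HPTV}. We have not found a modified scattering operator for \eqref{NLD} in the literature, so we prove Theorem \ref{thm:S} in full.

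\subsection{Inverse scattering}
The problem of recovering a nonlinearity from the scattering operator goes back to Morawetz and Strauss \cite{MS}. The small amplitude limit gives its Taylor coefficients; see \cite{CG,S1}. For \eqref{NLD} this was carried out by Sasaki \cite{S}, whose paper is our starting point. He assumes $\n=O(|\z|^5)$ and reconstructs the whole Taylor series under three further algebraic conditions on it. Two basic questions remain.

The first concerns long-range equations, which include the standard models above. Chen and Murphy \cite{CM} recover the localized coefficient $a$ in the Schr\"odinger nonlinearity $(1+a(x))|u|^2u$ from a modified scattering map; see also \cite{X}. There the form of the nonlinearity and its long-range part are given. Carles \cite{C2} expands the modified scattering operator of the cubic Schr\"odinger equation at the origin. We know of no result determining a general nonlinearity in a long-range setting.

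The second question is whether one can go beyond the Taylor series. This has been done for short-range wave and Schr\"odinger equations \cite{SUW,KMV,KMV2,HKV}, using solutions whose amplitude is of order one. Here the data are small in a norm that controls the amplitude. A term such as $e^{-1/|\z|}$ is then smaller than the error in every finite Born expansion.

\subsection{Main results}
A \emph{gauge transformation} is a smooth germ at $0$ of the form
\[
\Phi(p,q)=(\phi(p),\psi(q)),\qquad \Phi(\z)=\z+O(|\z|^3).
\]
It takes small solutions of \eqref{sys} to solutions of the system of the same form with $\tilde\V(\Phi(\z))=D\Phi(\z)\V(\z)$, where $\V=(V_1,V_2)$. We then call $\F$ and $\tF$ \emph{gauge equivalent}. We call $\F$ \emph{normal} if
\begin{equation}\label{normal}
D_qF_1(p,0)\,p=0,\qquad D_pF_2(0,q)\,q=0
\end{equation}
near $0$. Each $\F$ is gauge equivalent to exactly one normal germ (Lemma \ref{lem:gauge}), which we call its normal form.

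\begin{theorem}\label{thm:main}
Let $\F$ and $\tF$ satisfy (H1) and (H2), and let $S$ and $\tilde S$ be their modified scattering operators. The following are equivalent:
\begin{enumerate}[(a)]
\item $S=\tilde S$ on $B_\rho Y^9$ for some $\rho>0$.
\item $\F$ and $\tF$ are gauge equivalent.
\item The normal forms of $\F$ and $\tF$ coincide on a neighborhood of $0$.
\end{enumerate}
\end{theorem}

In (a), each operator is defined with its own correction, $E$ or $\tilde E$. That $E=\tilde E$ is part of the conclusion.

\begin{cor}\label{cor}
Let two nonlinearities satisfy (H1) and (H2) and belong to the same one of the following classes. If $S=\tilde S$ near $0$, then they coincide near $0$.
\begin{enumerate}[(1)]
\item Lorentz covariant nonlinearities in \eqref{NLD}, that is, those with $\n_1(\lambda u,v/\lambda)=\lambda^{-1}\n_1(u,v)$ and $\n_2(\lambda u,v/\lambda)=\lambda\n_2(u,v)$ for $\lambda>0$.
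\item Nonlinearities $g$ in the Klein--Gordon equation \eqref{KG}.
\item Nonlinearities $\n=(\Pa_{\bar u}P,\Pa_{\bar v}P)$ in \eqref{NLD}, where $P$ is smooth, real, and invariant under $(u,v)\mapsto e^{i\theta}(u,v)$ and $(u,v)\mapsto(\bar u,\bar v)$.
\end{enumerate}
\end{cor}

\begin{rem}
\begin{enumerate}[(1)]
\item Small-amplitude scattering thus singles out the Thirring and Gross--Neveu models, near $0$, within classes (1) and (3). It also singles out the sine-Gordon equation among all scalar equations \eqref{KG} with smooth $g=O(w^3)$.
\item The gauge cannot be dropped in general. The substitution $\phi(u)=e^{i|u|^2}u$, $\psi(v)=e^{i|v|^2}v$ turns the free equation into the one with potential $P=2\re[\bar uv(1-e^{i(|u|^2-|v|^2)})]$, whose scattering operator is the identity. That changes of variables preserve the $S$-matrix is an old principle in field theory \cite{KOS}. The substance of Theorem \ref{thm:main} is the converse.
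\item The theorem is necessarily local, because the solutions involved are small. It is a uniqueness theorem and gives no reconstruction formula. Quadratic terms are not treated.
\end{enumerate}
\end{rem}

\subsection{Strategy}
For Theorem \ref{thm:S} we use Klainerman's boost field \cite{K} and a WKB approximation on dyadic time intervals. A regularization in the manner of Bona and Smith \cite{BS} then handles the initial and final value problems together.

For Theorem \ref{thm:main}, let $\F$ and $\tF$ be normal with $S=\tilde S$. We first test $S$ with waves whose velocities have no common value, which removes the unknown logarithmic term. Two of these waves are then boosted to the speed of light, a variant of the massless limit of \cite{S}. This shows that $\F-\tF$ vanishes to infinite order.

The main step comes next. Each small solution $\uu$ has a partner $\tu$, which solves the other equation and has the same asymptotic states. We want to show that $\tu(0,0)$ depends only on the jet of $\uu$ at $(0,0)$. Let $M(\rho)$ measure the failure of this for solutions of size $\rho$. For $|t|\ge T\gg1$ the solution has dispersed, so there the failure is controlled by $M$ at smaller arguments. Up to this error, $\tu(0,0)$ is determined by $\uu$ in the past light cone, and equally by $\uu$ in the future light cone. In one dimension these two pieces of $\uu$ can be chosen independently, apart from the jet at the vertex. The outcome is essentially
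\[
M(\rho)\le C\,M(\rho/2).
\]
Since $M$ vanishes to infinite order, $M=0$. The comparison of past and future is a nonlinear relative of the Volterra factorization in Nizhnik's work on linear hyperbolic systems \cite{N}. The last deduction is familiar from strong unique continuation \cite{GL}.

Section 2 contains preliminaries, and Section 3 proves Theorem \ref{thm:S}. The Taylor coefficients are treated in Section 4 and the doubling inequality in Section 5. Section 6 proves Theorem \ref{thm:main} and Corollary \ref{cor}.

\section{Preliminaries}
The letter $\rho$ denotes a small bound for the functions under consideration. We write $\delta$ for any quantity of the form $C\rho^2$. It may grow from line to line, and we take $\rho$ so small that $\delta$ is less than each of the finitely many fixed exponents it is compared with. All inner products are real. We use $\nr{(p,q)}_\infty=\max\{\nr p_\infty,\nr q_\infty\}$.

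Suppose that $|\uu|,|\uu'|\lesssim\rho\bra t^{-1/2}$ and $(\Pa_t-\A)(\uu-\uu')=\F(\uu)-\F(\uu')+\hh$. Gronwall's inequality gives
\begin{equation}\label{stab}
\nr{(\uu-\uu')(t)}_2\le e^{\delta|\ell(t)-\ell(t_1)|}\nr{(\uu-\uu')(t_1)}_2+\Big|\int_{t_1}^te^{\delta|\ell(t)-\ell(t')|}\nr{\hh(t')}_2\,dt'\Big| .
\end{equation}

\subsection{Function spaces}
Let $\sigma=\operatorname{diag}(1,-1)$ and $L=x\Pa_t+t\Pa_x-\sigma/2$. Direct computation shows that
\begin{equation}\label{boost}
L\,U(t)b=U(t)\Pa_yb,\qquad (\Pa_t-\A)L=(L+\sigma)(\Pa_t-\A).
\end{equation}
Also $\nr{U(t)b}_{H^m}\simeq\nr{(\cosh y)^mb}_2$ and $\nr{\A f}_2\simeq\nr f_{H^1}$. Hence $U(0)$ is an isomorphism of $Y^{10}$ onto $X=\{f\in H^{10};\ xf\in H^1\}$, and $\nr{xU(t)b}_2\lesssim\bra t\nr b_{(10)}$.

Put $|b|_*=\nr{(\cosh y)b}_\infty$. Interpolation and the Gagliardo--Nirenberg inequality on unit intervals give
\begin{equation}\label{interp}
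\nr b_{(m)}\lesssim\nr b_2^{1-m/10}\nr b_{(10)}^{m/10},\qquad |b|_*\lesssim\nr b_{(8)} .
\end{equation}
Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $\mu\ge1$, let $\Pi_\mu b$ be obtained by mollifying $b$ at scale $\mu^{-10}$ and then multiplying by $\chi(\mu^{-1}\cosh y)$. The operators $\Pi_\mu$ are uniformly bounded for $|\cdot|_*$ and on each $Y^m$, and
\begin{equation}\label{Pi}
\nr{b-\Pi_\mu b}_2\lesssim\mu^{-m}\nr b_{(m)},\qquad\nr{\Pi_\mu b}_{(10)}\lesssim\mu^{10-m}\nr b_{(m)} .
\end{equation}

We have $|\Pa_y^k\Pa_\zeta^l\RR|\lesssim(\cosh y)^2|\zeta|^{3-l}$ for $l\le3$. Therefore, if $|b|_*,|b'|_*\lesssim\rho$, then
\begin{equation}\label{flow}
|E(t)b|=|b|,\quad\nr{E(t)b-E(t)b'}_2\lesssim\bra t^\delta\nr{b-b'}_2,\quad\nr{E(t)b}_{(m)}\lesssim\bra t^\delta\nr b_{(m)} .
\end{equation}
For the last bound, Gronwall's inequality shows that for $|y-y'|\le1$,
\[
|E(t)b(y)-E(t)b(y')|\lesssim\bra t^\delta\big(|b(y)-b(y')|+|y-y'|\,|b(y)|\big),
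\]
and we use the description of $H^{m/10}$ by differences. The bounds \eqref{flow} also hold for $E(t)^{-1}=E(-t)$.

\subsection{Free solutions}
We use two standard facts. The first is the dispersive estimate
\begin{equation}\label{disp}
\nr{e^{t\A}f}_\infty\lesssim|t|^{-1/2}\nr f_{W^{2,1}}
\end{equation}
(see \cite{B}). The second is that, for $|t|\le1$, the operator $e^{t\A}$ translates each component and adds a convolution with a bounded kernel supported in $[-1,1]$ (see \cite[Section 4]{S}). Thus
\begin{equation}\label{kernel}
\nr{e^{t\A}f}_\infty\le\nr f_\infty+C\min\{\nr f_2,\nr f_\infty\},\qquad|t|\le1 .
\end{equation}

We call $c(y)$ \emph{$\mu$-regular of size $r$} if it is supported in $\{\cosh y\le2\mu\}$ and $|\Pa_y^kc|\lesssim_k\mu^{C_k}r$ for all $k$, with absolute exponents $C_k$. For instance, $\Pi_\mu b$ is $\mu$-regular of size $\nr b_2$. For $|x|<|t|$ put
\begin{equation}\label{hyp}
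\tau=\sqrt{t^2-x^2},\qquad\tanh y=x/t,\qquad\theta=(\tau+\pi/4)\operatorname{sgn}t .
\end{equation}
Then $|t|=\tau\cosh y$ and $\Pa_\pm\theta=e^{\mp y}$. Define $W(t)c=\tau^{-1/2}\re(e^{-i\theta}\e(y)c(y))$ for $|x|<|t|$, and $W(t)c=0$ elsewhere. Note that $|W(t)c|\lesssim|t|^{-1/2}|c|_*$.

\begin{lem}\label{lem:sp}
If $c$ is $\mu$-regular of size $r$ and $|t|\ge1$, then
\[
|U(t)c-W(t)c|\lesssim\mu^Cr\,(|t|+|x|)^{-3/2}
\]
with an absolute exponent $C$.
\end{lem}

\begin{proof}
Call the variable of integration $y'$. If $|x|\ge(1-(10\mu)^{-2})|t|$, then $W(t)c=0$, and the derivative of the phase has modulus $\gtrsim\mu^{-2}(|t|+|x|)$ on the support of $c$. We integrate by parts twice. Otherwise $\tau\gtrsim|t|/\mu$, and the phase is $\pm\tau\cosh(y'-y)=\pm\tau(1+s^2/2)$ with $s=2\sinh\frac{y'-y}2$. We take $s$ as the new variable and use
\[
\int e^{\mp i\tau s^2/2}h(s)\,ds=\sqrt{2\pi/\tau}\,e^{\mp i\pi/4}\big(h(0)+O(\tau^{-1}\nr h_{H^3})\big).\qedhere
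\]
\end{proof}

Only finitely many powers $\mu^C$ occur in this section and the next. We fix $\gamma>0$ so small that all of them, and also $\mu^{10}$, are at most $T^{1/4}$ when $\mu=T^\gamma$.

\begin{lem}\label{lem:decay}
If $\nr b_{(8)}\le\rho$, then $\nr{U(t)E(t)b}_\infty\lesssim\rho\bra t^{-1/2}$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{W21}
\nr f_{W^{2,1}}\lesssim\nr f_2^{3/10}\nr f_X^{7/10}.
\end{equation}
Let $\nr f_2=1$ and $R=\nr f_X$. The smooth dyadic piece of $f$ on $\bra x\simeq r$ has $L^2$ norm $\lesssim\min\{1,R/r\}$ and $H^{10}$ norm $\lesssim R$. Its $W^{2,1}$ norm is therefore $\lesssim r^{1/2}\min\{1,R/r\}^{4/5}R^{1/5}$. Summing in $r$ gives \eqref{W21}.

For $|t|\le1$ the lemma follows from Sobolev's inequality. For $|t|\ge1$ put $a=E(t)b$ and $\mu=|t|^\gamma$. Then $|a|_*\lesssim\rho$, so Lemma \ref{lem:sp} gives the required bound for $U(t)\Pi_\mu a$. The rest of $a$ is the sum of $a_\nu=(\Pi_{2\nu}-\Pi_\nu)a$ over $\nu=\mu,2\mu,4\mu,\dots$. By \eqref{Pi}, \eqref{flow} and \eqref{W21}, $\nr{U(0)a_\nu}_{W^{2,1}}\lesssim\nu^{-1}\rho|t|^\delta$. Now use \eqref{disp} and $\delta<\gamma$.
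\end{proof}

\subsection{The characteristic initial value problem}
Let $\xi=(t+x)/2$ and $\eta=(t-x)/2$, so that $\Pa_\xi=\Pa_+$ and $\Pa_\eta=\Pa_-$. Put $D_T=\{|\xi|,|\eta|\le T\}$. A solution on $D_T$ has Cauchy data $f=\uu|_{t=0}$ on $[-2T,2T]$. It also has characteristic data $P=p|_{\xi=0}$ and $Q=q|_{\eta=0}$ on $[-T,T]$. Its \emph{jet} is $j\uu=(\Pa_x^k\uu)_{0\le k\le9}$.

\begin{lem}\label{lem:G}
Fix $T\ge1$.
\begin{enumerate}[(1)]
\item Data of either kind that are small in $H^{10}$ determine a unique solution on $D_T$. The maps $f\mapsto(P,Q)$ and $(P,Q)\mapsto f$ are Lipschitz near $0$ in $H^{10}$. In each of the four quadrants of $D_T$, the solution depends only on the characteristic data on the edges of that quadrant.
\item The vectors $j\uu(0,0)$ and $(P^{(k)}(0),Q^{(k)}(0))_{k\le9}$ determine each other, and have comparable size when small. On $\{\eta=0,\ 0\le\xi\le\xi_1\}$, the jet is determined by $Q|_{[0,\xi_1]}$ and $(P^{(k)}(0))_{k\le9}$. The same holds with the two directions exchanged.
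\item If $|j\uu|\le1$ on $D_1$, then $\nr{P^{(10)}}_2+\nr{Q^{(10)}}_2\lesssim\sup_{D_1}|j\uu|+\nr f_{H^{10}}$, whether or not $f$ is small in $H^{10}$.
\end{enumerate}
\end{lem}

\begin{proof}
Integration along characteristics turns either problem into a Volterra system. For the characteristic problem it reads
\[
p(\xi,\eta)=P(\eta)+\int_0^\xi V_1(\uu(\xi',\eta))\,d\xi',\qquad q(\xi,\eta)=Q(\xi)+\int_0^\eta V_2(\uu(\xi,\eta'))\,d\eta' .
\]
Picard iteration gives existence, uniqueness, the statement on quadrants, and Lipschitz dependence in the supremum norm. Smooth data give smooth solutions.

Put $p_k=\Pa_-^kp$ and $q_k=\Pa_+^kq$. By the equations and induction, every other null derivative of $\uu$ of order $k$ is a smooth function of $(p_l,q_l)_{l<k}$. Hence, for $k\ge1$,
\begin{gather*}
\Pa_+p_k=D_pF_1(\uu)p_k+\cdots,\qquad\Pa_-q_k=D_qF_2(\uu)q_k+\cdots,\\
\Pa_x^k\uu=\big((-2)^{-k}p_k,\,2^{-k}q_k\big)+\cdots,
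\end{gather*}
where the dots are smooth functions of $(p_l,q_l)_{l<k}$ vanishing at $0$. These triangular relations give (2).

The first two relations are linear equations for $p_k$ and $q_k$ along characteristics. In $D_T$, each line $\eta=\text{const}$ meets both $\{t=0\}$ and $\{\xi=0\}$, and similarly for the other family. We apply Gronwall's inequality along these lines to one solution and to the difference of two. For $k=1,\dots,9$ we successively take the supremum over the lines, and for $k=10$ the $L^2$ norm over the lines. This proves (3) and the Lipschitz bounds for smooth data. The general case follows by approximation.
\end{proof}

\subsection{Gauge transformations}
A nonlinearity defined only near $0$ is extended by a cutoff, which does not affect small solutions. We shall use the matrices
\begin{equation}\label{Pk}
\mathcal P_k=\begin{pmatrix}-ike^{-y}&-1\\1&-ike^{y}\end{pmatrix},\qquad\det\mathcal P_k=1-k^2 .
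\end{equation}
The matrix $\mathcal P_1$ is skew-Hermitian. It annihilates the range of $\e(y)$ and equals $-2i\cosh y$ on the orthogonal complement.

\begin{lem}\label{lem:gauge}
Gauge transformations preserve (H1) and the field $\RR$, and hence (H2) and $E$. For each $\F$ satisfying (H1), exactly one gauge transformation makes it normal.
\end{lem}

\begin{proof}
Clearly (H1) is preserved. With $K(p,q)=(q,-p)$, the cubic part changes by $D\Phi^{[3]}(\z)K\z-K\Phi^{[3]}(\z)$. We have $K\z_\theta=\Lambda\Pa_\theta\z_\theta$, where $\Lambda=\operatorname{diag}(e^{-y},e^y)$, and $\Lambda$ commutes with the block diagonal matrix $D\Phi^{[3]}$. At $\z_\theta$ the change is therefore $(\Lambda\Pa_\theta-K)\Phi^{[3]}(\z_\theta)$. Its coefficient of $e^{-i\theta}$ lies in the range of $\mathcal P_1$, which $\e(y)^*$ annihilates. So $\RR$ is unchanged.

For $\zeta\in\R^d$ consider the vector field $Z_\zeta(p)=D_qV_1(p,0)\zeta$. Let $\Exp(\zeta)$ be the image of $0$ under its flow at time $1$. Then $\Exp(\zeta)=\zeta+O(|\zeta|^3)$, and $s\mapsto\Exp(s\zeta)$ is an integral curve of $Z_\zeta$. Hence $\Exp$ is the identity if and only if $Z_p(p)=p$, which is the first condition in \eqref{normal}. Differentiating $\tilde V_1(\phi(p),\psi(q))=D\phi(p)V_1(p,q)$ in $q$ at $q=0$ gives $\tilde Z_\zeta=\phi_*Z_\zeta$. Thus $\widetilde{\Exp}=\phi\circ\Exp$, and the first condition holds for $\tF$ exactly when $\phi=\Exp^{-1}$. The fields $-D_pV_2(0,q)\zeta$ determine $\psi$ in the same way.
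\end{proof}

\section{Proof of Theorem \ref{thm:S}}
The Cauchy problem is locally well posed in $X$, and a solution continues as long as it stays bounded. Its \emph{profile} and \emph{modified profile} are
\[
a(t)=U(t)^{-1}\uu(t),\qquad\beta(t)=E(t)^{-1}a(t).
\]
In the next two lemmas, $\uu\in C(I;X)$ is a solution on an interval $I$ with $\nr{\beta(t)}_{(8)}\le\rho$. By Lemma \ref{lem:decay}, $|\uu|\lesssim\rho\bra t^{-1/2}$.

\begin{lem}\label{lem:energy}
For $t,t_1\in I$ we have $\nr{a(t)}_{(10)}\lesssim e^{\delta|\ell(t)-\ell(t_1)|}\nr{a(t_1)}_{(10)}$.
\end{lem}

\begin{proof}
Put $\mathcal E=\nr\uu_{H^{10}}+\nr{L\uu}_2$. Moser's inequality and \eqref{boost} give $|\mathcal E'|\lesssim\nr\uu_\infty^2\mathcal E$, which is at most $\delta\bra t^{-1}\mathcal E$. Moreover $L\uu=U(t)\Pa_ya+x\F(\uu)$ and
\[
\nr{x\F(\uu)}_2\lesssim\rho^2\bra t^{-1}\nr{x\uu}_2\lesssim\rho^2\nr a_{(10)} .
\]
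Hence $\mathcal E\simeq\nr a_{(10)}$.
\end{proof}

\begin{lem}\label{lem:step}
If $T\ge1$ and $I\subset\{T\le|t|\le2T\}$, then for $t,t_1\in I$,
\[
\nr{\beta(t)-\beta(t_1)}_2\lesssim T^{\delta-10\gamma}\nr{\beta(t_1)}_{(10)} .
\]
\end{lem}

\begin{proof}
Put $\mu=T^\gamma$, $r=\nr{a(t_1)}_2$ and $c(t)=E(t)E(t_1)^{-1}\Pi_\mu a(t_1)$. Since $|\ell(t)-\ell(t_1)|\le1$, both $c(t)$ and $\RR(c(t))$ are $\mu$-regular of size $r$, and $|c(t)|_*\lesssim\rho$. Let $\w=U(t)c(t)$. By Lemma \ref{lem:sp}, $|\w|\lesssim\rho T^{-1/2}$. The same lemma shows that, up to errors of $L^2$ norm $O(\mu^CrT^{-3/2})$,
\[
(\Pa_t-\A)\w=|t|^{-1}W(t)\RR(c),\qquad\F(\w)=\F^{[3]}(W(t)c).
\]
In the variables \eqref{hyp},
\[
\F^{[3]}(W(t)c)=\tau^{-3/2}\re(e^{-i\theta}g_1+e^{-3i\theta}g_3),\qquad\e^*g_1=2\RR(c).
\]
As $\e^*\e=2\cosh y$, we can write $g_1=\e\RR(c)/\cosh y+g_1^\perp$ with $\e^*g_1^\perp=0$. The first summand contributes exactly $|t|^{-1}W(t)\RR(c)$.

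The operator $\Pa_t-\A$, applied to $e^{-ik\theta}g$, gives $e^{-ik\theta}\mathcal P_kg$ plus derivatives of $g$; see \eqref{Pk}. We therefore put
\[
\rr=\tau^{-3/2}\re\Big(e^{-i\theta}\frac{g_1^\perp}{-2i\cosh y}+e^{-3i\theta}\mathcal P_3^{-1}g_3\Big).
\]
Each derivative of these amplitudes gains a factor $\mu^C/T$. Hence
\[
\nr\rr_2\lesssim\mu^CrT^{-1},\qquad\nr{(\Pa_t-\A)(\w+\rr)-\F(\w)}_2\lesssim\mu^CrT^{-3/2}.
\]
Gronwall's inequality for $\uu-\w-\rr$ and \eqref{Pi} now give
\[
\nr{a(t)-c(t)}_2\lesssim\mu^{-10}\nr{a(t_1)}_{(10)}+\mu^CrT^{-1/2}\lesssim\mu^{-10}\nr{a(t_1)}_{(10)} .
\]
The same bound holds for $c(t)-E(t)\beta(t_1)$. We conclude by \eqref{flow}.
\end{proof}

\begin{prop}\label{prop:two}
Let $(m,t_0)$ be $(9,-\infty)$ or $(10,0)$, and let $\nr b_{(m)}\le\rho$. There is a global solution whose modified profile extends continuously to $[-\infty,\infty]$ with values in $Y^{m-1}$, satisfies $\beta(t_0)=b$, and obeys $\nr{\beta(t)}_{(m-1)}\lesssim\rho$. With $b_\pm=\beta(\pm\infty)$, we have for $\pm t\ge0$
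\begin{equation}\label{bounds}
\nr{\uu(t)}_{H^8}+\bra t^{1/2}\nr{\uu(t)}_\infty+\bra t^\gamma\nr{\uu(t)-U(t)E(t)b_\pm}_2\lesssim\rho .
\end{equation}
\end{prop}

\begin{proof}
For $k\ge0$ put $T_k=2^k$, $\mu_k=T_k^\gamma$ and $t_k=\max\{t_0,-T_k\}$. Let $\uu_k$ be the solution whose modified profile satisfies $\beta_k(t_k)=\Pi_{\mu_k}b$. We claim that, for a constant $K_0$ and small $\rho$, it exists on $[-T_k,T_k]$ and $\nr{\beta_k}_{(m-1)}\le K_0\rho$ there. We then extend $\beta_k$ as a constant to each side of this interval, and put $\beta_{-1}=0$.

Assume the claim for smaller indices. Suppose that $\nr{\beta_k}_{(m-1)}\le2K_0\rho$ on an interval $I$ with $t_k\in I\subset[-T_k,T_k]$. The preceding lemmas apply with $\delta=C(K_0\rho)^2$. If $K_0\rho$ is small, the constants below do not depend on $K_0$. By Lemma \ref{lem:energy}, \eqref{Pi} and \eqref{flow},
\begin{equation}\label{hi}
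\nr{\beta_k(t)}_{(10)}\lesssim\rho T_k^\delta\mu_k^{10-m},\qquad t\in I .
\end{equation}
We also have
\begin{equation}\label{lo}
\nr{\beta_k(t)-\beta_{k-1}(t)}_2\lesssim\rho T_k^\delta\mu_k^{-m},\qquad t\in I .
\end{equation}
For $k=0$ this follows from \eqref{hi}. For $k\ge1$ it holds at $t=t_k$ by \eqref{Pi}. Where $T_{k-1}\le|t|\le T_k$, the function $\beta_{k-1}$ is constant, and the variation of $\beta_k$ is bounded by Lemma \ref{lem:step} and \eqref{hi}. Across $[-T_{k-1},T_{k-1}]$ the bound is propagated by \eqref{stab} and \eqref{flow}. This proves \eqref{lo}.

By \eqref{interp},
\[
\nr{\beta_k-\beta_{k-1}}_{(m-1)}\lesssim\rho T_k^\delta\mu_k^{-1}\le\rho\,2^{-k\gamma/2}.
\]
Adding the same estimate for the smaller indices gives $\nr{\beta_k}_{(m-1)}\le C\rho$ on $I$, with $C$ independent of $K_0$ and $k$. For $K_0$ large, the claim follows by continuity.

Thus $\beta_k$ converges in $C([-\infty,\infty];Y^{m-1})$ to some $\beta$ with $\beta(t_0)=b$. The solutions $\uu_k$ are bounded in $H^8$ and converge in $L^2$, locally uniformly in time. So $\uu=U(t)E(t)\beta(t)$ is a solution. Since $\beta_k$ is constant for $\pm t\ge T_k$, \eqref{lo} gives $\nr{\beta(t)-b_\pm}_2\lesssim\rho\bra t^{\delta-m\gamma}$. Together with \eqref{flow} and Lemma \ref{lem:decay}, this proves \eqref{bounds}.
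\end{proof}

The case $m=9$ gives existence in Theorem \ref{thm:S}. If $\varepsilon_0$ is small, then \eqref{stab} with $t_1\to-\infty$ shows the following.
\begin{itemize}
\item[(U)] Two solutions that are bounded by $\varepsilon_0\bra t^{-1/2}$, and whose $L^2$ distance is $O(|t|^{-\gamma})$ as $t\to-\infty$, coincide.
\end{itemize}
Hence $\uu$ is unique. Finally, \eqref{asym} determines $|b_+|$, and then $b_+$ by \eqref{flow}. \qed

\section{The Taylor coefficients}
In Sections 4 and 5 we assume that $\F$ and $\tF$ are normal, satisfy (H1) and (H2), and have $S=\tilde S$ near $0$. Put $\G=\F-\tF$. We shall show that $\G$ vanishes to infinite order.

\begin{lem}\label{lem:ker}
Let $\mathbf H$ be a homogeneous polynomial of degree $n\ge3$ satisfying \eqref{normal}, and let $\mathbb H$ be its symmetric $n$-linear form. Suppose that
\begin{equation}\label{born}
\lim_{T\to\infty}\int_{-T}^T\big\langle\mathbb H(U(t)b_1,\dots,U(t)b_n),U(t)b_0\big\rangle\,dt=0
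\end{equation}
whenever $b_0,\dots,b_n\in C_c^\infty$ have supports with empty intersection. Then $\mathbf H=0$.
\end{lem}

\begin{proof}
We use the coordinates $(\xi,\eta)$, in which the phase of a free wave is $\xi e^{-y}+\eta e^y$. Let $b\in C_c^\infty$. The wave $\w=(p,q)=Ub$ is bounded, and it decays rapidly in the regions $|\xi|\ge C|\eta|$ and $|\eta|\ge C|\xi|$. The boosted amplitude $b(y-\log h)$ produces the wave $h^{1/2}(p,q/h)(\xi/h,h\eta)$.

Boost exactly two of the $n+1$ waves in \eqref{born}, and let $h\to\infty$. The condition on the supports holds for large $h$. After the substitution $\eta\to\eta/h$, the Jacobian cancels the two factors $h^{1/2}$. The unboosted waves become $\w(\xi,\eta/h)$, and the boosted ones become $(p,q/h)(\xi/h,\eta)$. The former decay rapidly on $|\xi|\ge|\eta|$ and the latter on $|\eta|\ge|\xi|$, uniformly in large $h$. So dominated convergence applies, with limits $\w(\xi,0)$ and $(p(0,\eta),0)$.

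Take the two boosted amplitudes to be one nonzero scalar function times vectors $\zeta,\zeta'\in\R^d$. The $\eta$ integral is then a positive factor. Boosting $b_0$ and $b_n$, or else $b_{n-1}$ and $b_n$, we obtain
\begin{gather}
\int_\R D_pH_1(\w(\xi,0))\,d\xi=0,\label{ray1}\\
\int_\R\w_0(\xi,0)\cdot D_p^2\mathbf H(\w(\xi,0))[\zeta,\zeta']\,d\xi=0\label{ray2}
\end{gather}
for all free waves $\w,\w_0$ with amplitudes in $C_c^\infty$. Their traces on $\eta=0$ are the pairs $(p(\xi),p'(\xi))$, where $p$ is any real function with $\hat p\in C_c^\infty(\R\setminus\{0\})$. Such $p$ are dense in $H^2$, so \eqref{ray1} extends to all $p\in C_c^\infty$.

Each entry of $D_pH_1(p,p')$ is thus a null Lagrangian. Its Euler--Lagrange equation shows that it is affine in $p'$, that the part independent of $p'$ is constant and hence zero, and that the linear part is a closed one-form. Consequently $H_1=A(p)q+H_1(0,q)$, with a matrix $A$ homogeneous of degree $n-1$ and
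\[
\Pa_l(\Pa_mA_{ik}-\Pa_kA_{im})=0 .
\]
The expression in parentheses is homogeneous of degree $n-2\ge1$, so it vanishes. Hence $A=D\phi$ with $\phi$ homogeneous of degree $n$. By \eqref{normal}, $0=A(p)p=n\phi(p)$. Thus $H_1$ is independent of $p$.

The symmetry $(p,q)(t,x)\mapsto(q,-p)(t,-x)$ of the free system shows likewise that $H_2$ is independent of $q$. Now \eqref{ray2} reads $\int p_0'\cdot D_p^2H_2(p)[\zeta,\zeta']\,d\xi=0$, and the functions $p_0'$ are dense in $L^2$. So $H_2=0$, and by symmetry $H_1=0$.
\end{proof}

\begin{prop}\label{prop:flat}
We have $E=\tilde E$, and $\G(\z)=O(|\z|^n)$ for every $n$. If $\uu$ and $\tu$ are the solutions of the two equations with the same incoming state in $B_\rho Y^9$, then
\begin{equation}\label{close}
\nr{\uu(t)-\tu(t)}_2\lesssim_n\rho^n\bra t^{-1/2}\qquad\text{for every }n .
\end{equation}
\end{prop}

\begin{proof}
(Step 1) Fix $b,c\in C_c^\infty$. Let $\uu$ have incoming state $\lambda b$, with $\lambda\to+0$, and put $T=\lambda^{-3/\gamma}$. Then $\ell(T)\simeq\log(1/\lambda)$. In this step $O(\cdot)$ refers to $L^2$.

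If $\nr{b'}_{(8)}\lesssim\lambda$, then $E(\pm T)b'=b'\pm\ell(T)\RR(b')+O(\lambda^5\ell(T)^2)$. So \eqref{bounds} gives
\[
a(-T)=\lambda b-\lambda^3\ell(T)\RR(b)+O(\lambda^4),\qquad a(T)=b_++\ell(T)\RR(b_+)+O(\lambda^4).
\]
Since $\Pa_ta=U(t)^{-1}\F(\uu)=O(\lambda^3\bra t^{-1})$, it follows that
\begin{equation}\label{lin}
a(t)=\lambda b+O(\lambda^3\ell(T))\quad(|t|\le T),\qquad b_+=\lambda b+O(\lambda^3\ell(T)).
\end{equation}
Therefore $\RR(b_+)=\lambda^3\RR(b)+O(\lambda^5\ell(T))$, and for $|t|\le T$,
\[
\F(\uu)=\lambda^3\F^{[3]}(Ub)+O\big(\lambda^4\bra t^{-3/2}+\lambda^5\ell(T)\bra t^{-1}\big).
\]
Integrating $\Pa_ta$ over $[-T,T]$, we find
\[
\lambda^{-3}\bra{S(\lambda b)-\lambda b,c}=\int_{-T}^T\bra{\F^{[3]}(Ub),Uc}\,dt-2\ell(T)\bra{\RR(b),c}+O(\lambda).
\]
Subtract the same formula for $\tilde S$ and polarize in $b$. The fields $\RR$ and $\tilde\RR$ act pointwise in $y$, so their contribution vanishes when the four supports have empty intersection. Thus $\G^{[3]}$ satisfies \eqref{born}, and $\G^{[3]}=0$ by Lemma \ref{lem:ker}. In particular $E=\tilde E$.

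(Step 2) Suppose that $\G=O(|\z|^n)$ for some $n\ge4$. Since $S=\tilde S$ and $E=\tilde E$, we have $\nr{\uu-\tu}_2=O(|t|^{-\gamma})$ at both ends. Also $\nr{\G(\uu)}_2\lesssim_n\rho^n\bra t^{-3/2}$. Applying \eqref{stab} for $\tF$ with $t_1\to\pm\infty$ proves \eqref{close} for this $n$. The required smallness of $\rho$ does not depend on $n$.

Now take the incoming state $\lambda b$, and integrate $\frac d{dt}\bra{\uu-\tu,Uc}$ over $\R$. This gives
\[
\int_\R\bra{\G(\uu),Uc}\,dt=\int_\R\bra{\tF(\tu)-\tF(\uu),Uc}\,dt=O(\lambda^{n+2}).
\]
Divide by $\lambda^n$. By \eqref{lin} and dominated convergence, $\int_\R\bra{\G^{[n]}(Ub),Uc}\,dt=0$. Polarization and Lemma \ref{lem:ker} give $\G^{[n]}=0$, and we proceed by induction.
\end{proof}

\section{A doubling inequality}
For $\nr f_X\lesssim\rho$, let $\uu_f$ be the solution of \eqref{sys} with $\uu_f(0)=f$. By Proposition \ref{prop:two} with $m=10$, its incoming state has norm $\lesssim\rho$ in $Y^9$. Let $\tu_f$ be the solution for $\tF$ with that incoming state. Both solutions are $O(\rho\bra t^{-1/2})$ in $L^\infty$ and $O(\rho)$ in $H^8$.

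Lemma \ref{lem:energy} and the inequality $\nr{\Pa_x^9h}_\infty\lesssim\nr h_\infty^{1/19}\nr h_{H^{10}}^{18/19}$, with its analogues for lower derivatives, give
\begin{equation}\label{jet}
\nr{\uu_f(t)}_{H^{10}}\lesssim\rho\bra t^\delta,\qquad\nr{j\uu_f(t)}_\infty\lesssim\rho\bra t^{-1/40}.
\end{equation}
By \eqref{close} and interpolation,
\begin{equation}\label{flat}
\nr{\uu_f(t)-\tu_f(t)}_\infty\lesssim_k\rho^k\qquad\text{for every }k .
\end{equation}
By \eqref{close} and (U), the correspondence $\uu_f\mapsto\tu_f$ commutes with space-time translations of bounded size.

The correspondence is also H\"older continuous. Going forward to time $T$ with $\F$ and back with $\tF$, we get from \eqref{stab} and \eqref{close}
\[
\nr{\tu_f(0)-\tu_g(0)}_2\lesssim T^\delta\big(\nr{f-g}_2+T^{-1/2}\big),\qquad T\ge1 .
\]
Take $T=\nr{f-g}_2^{-2}$ and use $\nr h_\infty\lesssim\nr h_2^{15/16}\nr h_{H^8}^{1/16}$. This yields
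\begin{equation}\label{holder}
\nr{\tu_f(0)-\tu_g(0)}_\infty\lesssim\nr{f-g}_2^{9/10}.
\end{equation}

For a small jet $J=(J_0,\dots,J_9)$, define
\[
f_J(x)=\chi(x)\sum_{k\le9}J_k\frac{x^k}{k!},\qquad\Psi(J)=\tu_{f_J}(0,0).
\]
The map $\Psi$ is continuous, $\Psi(0)=0$, and $|\Psi(J)-J_0|\lesssim_k|J|^k$ for every $k$. Let $\B(\rho)$ be the set of $f$ supported in $[-5,5]$ with $\nr f_{H^{10}}\le\rho$. Put
\[
M(\rho)=\sup_{f\in\B(\rho)}\big|\tu_f(0,0)-\Psi(jf(0))\big| .
\]
Then $M$ is nondecreasing, and by \eqref{flat},
\begin{equation}\label{Mflat}
M(\rho)\lesssim_k\rho^k\qquad\text{for every }k .
\end{equation}

We first show that $\Psi(j\uu)$ nearly solves the equation for $\tF$. Let $\Gamma$ be a segment of a line $x-t=\text{const}$, from time $t_1$ to time $t_2$. For a continuous function $\z=(z_1,z_2)$, put
\[
\Delta_\Gamma(\z)=z_1\big|_{t_1}^{t_2}-\int_\Gamma\tilde V_1(\z)\,dt .
\]
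On a line $x+t=\text{const}$ we use the second components instead. Solutions for $\tF$ have $\Delta_\Gamma=0$.

\begin{lem}\label{lem:ray}
Let $\uu$ be an $H^{10}$ solution of \eqref{sys}. Let $\Gamma$ be as above with $0\le t_2-t_1\le1$, and suppose that $|j\uu|\le\alpha$ on $\Gamma$, with $\alpha$ small. Let $A$ be the $L^2(\Gamma)$ norm of $\Pa_+^{10}q$, or of $\Pa_-^{10}p$ on a line $x+t=\text{const}$. Then
\[
|\Delta_\Gamma(\Psi(j\uu))|\lesssim(1+A^2/\alpha^2)\,M(C\alpha).
\]
\end{lem}

\begin{proof}
We treat the first kind of segment. The quantity $\Delta_\Gamma$ is additive in $\Gamma$. Cutting $\Gamma$ into at most $1+A^2/\alpha^2$ pieces, we may assume $A\le\alpha$. After a translation, $\Gamma=\{\eta=0,\ 0\le\xi\le\xi_1\}$ with $\xi_1\le1$.

Let $Q$ equal $q$ on $\Gamma$, and continue it to $[-1,1]$ by its Taylor polynomials of degree $9$ at the two endpoints. Let $P$ be the Taylor polynomial of degree $9$ of $p|_{\xi=0}$ at $0$. Both have $H^{10}(-1,1)$ norm $\lesssim\alpha$. By Lemma \ref{lem:G}, these data define a solution on $D_1$ whose jet on $\Gamma$ is $j\uu$. Extend its Cauchy data to a function $f$ supported in $[-3,3]$ with $\nr f_{H^{10}}\lesssim\alpha$.

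If we move the origin to any point of $\Gamma$, then $\uu_f$ has Cauchy data in $\B(C\alpha)$. Hence $|\tu_f-\Psi(j\uu)|\le M(C\alpha)$ on $\Gamma$. Since $\Delta_\Gamma(\tu_f)=0$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:far}
Let $T\ge5$ be an integer. If $f$ is supported in $[-3T,3T]$ and $\nr f_X\le\rho$, then
\[
\nr{\tu_f(\pm T)-\Psi(j\uu_f(\pm T))}_\infty\le C\sum_{n\ge T}n^4M(C\rho\,n^{-1/40}),
\]
where $C$ does not depend on $T$.
\end{lem}

\begin{proof}
We treat positive times. Put $\z=\Psi(j\uu_f)$ and $\rr=\tu_f-\z$. For $t\ge T$, both $\uu_f$ and $\z$ are supported in $|x|\le4t$. By \eqref{jet} and the flatness of $\Psi(J)-J_0$, we have $|\z-\uu_f|\lesssim\rho t^{-1}$. Together with \eqref{close}, this gives
\begin{equation}\label{apriori}
|\z|\lesssim\rho t^{-1/2},\qquad\nr{\rr(t)}_2+\nr{\rr(t)}_\infty=O(t^{-1/2}).
\end{equation}

Consider the strip $n\le t\le n+1$, where $n\ge T$. By \eqref{jet} and Lemma \ref{lem:G}(3), Lemma \ref{lem:ray} applies there with $\alpha=C\rho n^{-1/40}$ and $A\lesssim\rho n^\delta$. So every characteristic segment in the strip satisfies
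\[
|\Delta_\Gamma(\z)|\le d_n:=Cn\,M(C\rho\,n^{-1/40}).
\]
Define $\hh=(h_1,h_2)$ on the strip by $h_i(t,x)=-\Delta_\Gamma(\z)$, where $\Gamma$ is the segment of the $i$-th kind from $(t,x)$ to time $n+1$. Then $\hh(n+1)=0$, $\nr\hh_\infty\le d_n$ and $\nr\hh_2\lesssim n^{1/2}d_n$. By construction,
\[
\Pa_+(z_1-h_1)=\tilde V_1(\z),\qquad\Pa_-(z_2-h_2)=\tilde V_2(\z).
\]
Consequently,
\[
|(\Pa_t-\A)(\rr+\hh)|\le\delta n^{-1}|\rr+\hh|+C|\hh| .
\]
Put $x_n=\nr{\rr(n)}_2$ and $y_n=\nr{\rr(n)}_\infty$. Duhamel's formula from time $n+1$, with \eqref{kernel}, gives
\[
x_n\le(1+\delta/n)x_{n+1}+Cn^{1/2}d_n,\qquad y_n\le(1+\delta/n)y_{n+1}+Cx_{n+1}+Cd_n .
\]
The product of the factors $1+\delta/n$ over $n\le k$ is $O(k^\delta)$. By \eqref{apriori}, we may therefore iterate both inequalities to infinity. We obtain $x_n\lesssim\sum_{k\ge n}k\,d_k$, and then $y_T\lesssim\sum_{k\ge T}k^3d_k$.
\end{proof}

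\begin{prop}\label{prop:double}
There is a constant $C_1$ such that, for each integer $T\ge5$, there are $C_T,\rho_T>0$ with
\begin{equation}\label{double}
M(\rho)\le C_T\sum_{n\ge T}n^4M(C_1\rho\,n^{-1/40}),\qquad0<\rho\le\rho_T .
\end{equation}
Consequently $M(\rho)=0$ for all small $\rho$.
\end{prop}

\begin{proof}
Let $f\in\B(\rho)$ and $J=jf(0)$. For an integer $N$ to be chosen, put
\[
f_i=f+\frac iN(f_J-f),\qquad0\le i\le N .
\]
All the $f_i$ have the jet $J$ at $0$, and $\nr{f_i}_X\le C_0\rho$ with $C_0$ absolute. Let $(P_i,Q_i)$ be the characteristic data of $\uu_{f_i}$ on $D_T$.

Fix $i<N$. Let $(P,Q)$ equal $(P_i,Q_i)$ for negative arguments and $(P_{i+1},Q_{i+1})$ for positive arguments. By Lemma \ref{lem:G}(2), the derivatives up to order $9$ match at $0$, so $(P,Q)\in H^{10}$. By Lemma \ref{lem:G}(1), the solution with these data has Cauchy data within $O_T(\rho/N)$ of $f_i$ in $H^{10}(-2T,2T)$. Extend the difference so that it is supported in $[-3T,3T]$, with comparable norm, and add it to $f_i$. For $N$ large, depending only on $T$, we obtain a function $g$ supported in $[-3T,3T]$ with $\nr g_X\le(C_0+1)\rho$ and
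\[
\uu_g=\uu_{f_i}\ \text{ on }D_T\cap\{\xi,\eta\le0\},\qquad\uu_g=\uu_{f_{i+1}}\ \text{ on }D_T\cap\{\xi,\eta\ge0\}.
\]

Lemma \ref{lem:far} applies to $g$, $f_i$ and $f_{i+1}$. It bounds their errors at $t=\pm T$ by $C\Sigma$, where $\Sigma$ is the sum in \eqref{double} and $C_1$ is independent of $T$. On the segment $\{t=-T,\ |x|\le T\}$, the jets of $\uu_g$ and $\uu_{f_i}$ agree. Hence $|\tu_g-\tu_{f_i}|\le2C\Sigma$ there.

This segment is the base of the backward light cone of the origin, and $\tu_g$ and $\tu_{f_i}$ solve the same equation. Gronwall's inequality along characteristics gives
\[
|\tu_g(0,0)-\tu_{f_i}(0,0)|\lesssim_T\Sigma .
\]
The same argument in the forward cone gives $|\tu_g(0,0)-\tu_{f_{i+1}}(0,0)|\lesssim_T\Sigma$. Summing over $i$, we obtain $|\tu_f(0,0)-\Psi(J)|\lesssim_T\Sigma$. This is \eqref{double}.

Now fix $T$ with $C_1T^{-1/40}\le1/2$. By \eqref{Mflat}, the number $m_k=\sup_{\rho\le\rho_T}\rho^{-k}M(\rho)$ is finite for every $k$. From \eqref{double},
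\[
m_k\le m_k\,C_T\sum_{n\ge T}n^4(C_1n^{-1/40})^k .
\]
The sum tends to $0$ as $k\to\infty$. Hence $m_k=0$ for large $k$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gauge}, (b) and (c) are equivalent. Assume (b), with gauge transformation $\Phi$. Then $E=\tilde E$. If $\uu$ is a solution from Theorem \ref{thm:S} with small $b_-$, then $\Phi(\uu)$ solves the equation for $\tF$ and $\nr{\Phi(\uu)-\uu}_2\lesssim\bra t^{-1}$. So the two solutions have the same asymptotic states, and (a) holds.

Conversely, assume (a). By what we have just shown, we may replace $\F$ and $\tF$ by their normal forms. By Proposition \ref{prop:double},
\begin{equation}\label{local}
\tu_f(0,0)=\Psi(jf(0))\qquad\text{for }f\in\B(\rho)\text{ and small }\rho .
\end{equation}
It remains to show that $\Psi$ is a gauge transformation.

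(Step 1) \emph{$\Psi$ depends only on $J_0$.} Let $1\le k\le9$ and $\zeta\in\R^{2d}$. The function
\[
g=f_J+\epsilon\,\zeta\,\frac{x^k}{k!}\,\chi(\epsilon^{-1/9}x)
\]
has the jet $J$ at $0$, except that $J_k$ is replaced by $J_k+\epsilon\zeta$. Moreover
\[
\nr{g-f_J}_{H^{10}}\lesssim\epsilon^{1/18},\qquad\nr{g-f_J}_2\lesssim\epsilon^{7/6}.
\]
By \eqref{local} and \eqref{holder}, $\Psi$ changes by $O(\epsilon^{21/20})$. So its partial derivatives in $J_k$ exist and vanish. Thus $\Psi(J)=\Phi(J_0)$, where $\Phi=(\Phi_1,\Phi_2)$ is H\"older continuous with exponent $9/10$ and $\Phi(\z)-\z=O(|\z|^k)$ for every $k$.

(Step 2) \emph{$\Phi$ is a product map.} Let $\z(\xi)=(p(\xi),q(\xi))$, $0\le\xi\le1$, satisfy $p'=V_1(\z)$, with $p(0)$ and $\nr q_{H^{10}}$ small. By Lemma \ref{lem:G}, $\z$ is the trace of a small solution on $\eta=0$. Since $M=0$, Lemma \ref{lem:ray} gives
\begin{equation}\label{ode}
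\Phi_1(\z(\xi))=\Phi_1(\z(0))+\int_0^\xi\tilde V_1(\Phi(\z(\xi')))\,d\xi' .
\end{equation}
Let $\z^\zeta=(p^\zeta,q^0+\xi\zeta)$ be such curves, with small $\zeta\in\R^d$ and a common starting point. Then $\z^\zeta-\z^0=O(\xi)$ and $p^\zeta-p^0=O(\xi^2)$. By \eqref{ode} and H\"older continuity,
\[
\Phi_1(p^0(\xi),q^0+\xi\zeta)-\Phi_1(p^0(\xi),q^0)=O(\xi^{9/5}),
\]
uniformly in the starting point. We can choose that point so that $p^0(\xi)$ is any given small vector. Hence $D_q\Phi_1=0$. By symmetry, $\Phi(p,q)=(\phi(p),\psi(q))$.

(Step 3) \emph{$\Phi$ is smooth.} By \eqref{ode} with constant $q$, the map $\phi$ sends integral curves of $V_1(\cdot,q)$ to integral curves of $\tilde V_1(\cdot,\psi(q))$. Let $q^1,\dots,q^d$ be a small multiple of the standard basis. Denote the corresponding flows by $\Theta^i_s$ and $\tilde\Theta^i_s$. The vectors $V_1(0,q^i)$ are linearly independent, so
\[
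(s_1,\dots,s_d)\mapsto\Theta^1_{s_1}\cdots\Theta^d_{s_d}(0)
\]
is a smooth chart at $0$. In this chart $\phi$ equals $\tilde\Theta^1_{s_1}\cdots\tilde\Theta^d_{s_d}(0)$, which is smooth. The same argument applies to $\psi$.

Differentiating \eqref{ode} and its counterpart for $\Phi_2$, we obtain $\tilde\V(\Phi)=D\Phi\,\V$. So $\Phi$ is a gauge transformation from $\F$ to $\tF$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In class (1), covariance gives $D_qF_1(\lambda p,0)=D_qF_1(p,0)$ for all $\lambda>0$. Letting $\lambda\to0$ shows that $D_qF_1(p,0)=0$. Likewise $D_pF_2(0,q)=0$. In class (2), $F_1=0$ and $D_pF_2(0,q)=Dg(0)=0$. So the nonlinearities in both classes are normal, and Theorem \ref{thm:main}(c) applies.

In class (3), let $\Phi=(\phi,\psi)$ be the gauge transformation from $\F$ to $\tF$. It is unique by Lemma \ref{lem:gauge}. Both $\V$ and $\tilde\V$ commute with $(p,q)\mapsto e^{i\theta}(p,q)$ and anticommute with $(p,q)\mapsto(\bar p,-\bar q)$. By uniqueness, $\phi$ commutes with rotations and reflections of the plane. Hence $\phi(p)=h(|p|)p$ with $h>0$.

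The fields $V_1(\cdot,q)=q-i\Pa_{\bar u}P$ are divergence free. So are the fields $Z_\zeta$ and $\tilde Z_\zeta=\phi_*Z_\zeta$ from the proof of Lemma \ref{lem:gauge}. Therefore $\det D\phi$ is constant along each $Z_\zeta$, and so equals $1$. This forces $h=1$. The same argument shows that $\psi$ is the identity.
\end{proof}

\end{document}
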